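# Invertibility and Stable Equivalence of Twist-Spun Knots

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $n$-twist spin of a classical knot is a knotted sphere in 4-space. It is proved that, for $n\ge2$, this oriented sphere determines the oriented classical knot. Consequently it is invertible if and only if the classical knot is $(+)$-amphicheiral.

Twist-spun knots are also classified up to the addition of trivial 1-handles, by means of a complete invariant for this relation on 2-knots. The criterion for invertibility remains valid in every genus unless $n=2$ and the classical knot has a 2-bridge summand. In that case it can fail: the 2-twist spun $(2,5)$-torus knot is non-invertible, but becomes invertible when sufficiently many trivial handles are added.

## 1 Introduction

A knotted surface is *invertible* if it is isotopic to itself with its orientation reversed. Carter, Jelsovsky, Kamada, Langford and Saito [CJKLS] used a quandle cocycle invariant to show that the 2-twist spun trefoil is non-invertible, and that it remains so after trivial 1-handles are added. In this paper the corresponding question is considered for the $n$-twist spin $\tau^nK$ of an arbitrary knot $K$.

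Write $-K$ for the reverse and $K!$ for the mirror image of an oriented knot, and similarly for surfaces. Litherland [L] proved that
$$-\tau^nK\cong\tau^n(K!),\qquad (\tau^nK)!\cong\tau^n(-K),\qquad \tau^{-n}K\cong\tau^n(-K!). \tag{1}$$
So $\tau^nK$ is invertible when $K$ is $(+)$-amphicheiral, that is, when $K\cong K!$. The following is shown for all $n\geq 2$ (Section 7).

* The oriented 2-knot $\tau^nK$ of a non-trivial knot determines both $n$ and the oriented knot $K$. In particular, **$\tau^nK$ is invertible if and only if $K$ is $(+)$-amphicheiral.**
* The same statements hold after any number of trivial 1-handles are added, provided that $n\ge3$ or that $K$ has no 2-bridge summand.
* When $n=2$ and sufficiently many handles are added, the only information lost is that a 2-bridge summand $S(p,q)$ is remembered up to multiplication of $q$ by a square unit modulo $p$.

Some twist spins therefore become invertible after handles are added, and no cocycle invariant can detect their non-invertibility. The least number of handles needed in these exceptional cases is not determined here.

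The closest earlier work is that of Gordon [G2], which followed results of Ruberman [R]. Gordon proved the converse of Litherland's criterion for 2-bridge knots with $n=2$, for torus knots, and for hyperbolic knots with $n\ge3$. Tanaka and Taniguchi [TT] classified the twist spins with finite knot quandles, and they record the general converse as unknown. Fukuda and Ishikawa [FI] used orbifold groups to distinguish twist spins of different knots in most cases; see also [H]. We use their idea, but these groups alone do not detect orientations. In positive genus, families of non-invertible stabilized twist spins have been obtained from cocycle invariants, for example in [AS, CEGS].

Our main tool is a Pontryagin–Thom class in $\pi_4$ of a space built from the knot group. Together with the group and a meridian, it is shown to classify 2-knots up to trivial 1-handles (Section 3). Its definition is modeled on the canonical class in the rack space [FRS] and on Orr's link invariants [O]. The classification is analogous to Kreck's stable classification of 4-manifolds [Kr]. The framing argument used for $n=2$ has its origin in work on the Gluck twist [G1, HP].

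**1.1 Organization.** Section 2 recalls cords and colorings. Section 3 contains the stable classification of 2-knots. Section 4 describes twist spins and reduces the problem to prime knots, which are treated in Section 5. Section 6 separates 2-bridge summands when no handles are added. The main theorems are proved in Section 7.

## 2 Surfaces, Cords, and Colorings

All manifolds are smooth and oriented. A *knotted surface* is a closed connected surface in $S^4$, and a *2-knot* is a knotted sphere. The symbol $\cong$ denotes ambient isotopy respecting orientations.

**2.1 Definition.** Let $F(g)$ be the connected sum of $F$ with an unknotted surface of genus $g$. Equivalently, $F(g)$ is obtained by adding $g$ trivial 1-handles to $F$. Two knotted surfaces $F,F'$ are *stably equivalent* if $F(g)\cong F'(g')$ for some $g,g'$.

**2.2 Definition.** Let $\Sigma\subset S^4$ be a closed surface, possibly disconnected. Its *fundamental quandle* $Q(\Sigma)$ consists of the homotopy classes of paths in the exterior that run from the boundary to a base point. A *coloring* by a quandle $X$ is a homomorphism $Q(\Sigma)\to X$. Here $X$ may be infinite.

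A *cord* is an arc that meets $\Sigma$ in its end points. Joining its midpoint to the base point gives two elements $a,b\in Q(\Sigma)$. The cord is *monochromatic* if $a$ and $b$ have the same color. This does not depend on the joining path.

We use two standard facts [Bo, Ka]. Adding an oriented 1-handle along a cord imposes the relation $a=b$ on $Q(\Sigma)$. For a knotted surface, the result depends only on the homotopy class of the cord. By the first fact, a coloring extends over a handle whose cord is monochromatic.

**2.3 Lemma.** *Let $F$ be a knotted surface whose coloring $Q(F)\to X$ is an isomorphism. Adding 1-handles along $g$ disjoint monochromatic cords gives $F(g)$.*

*Proof.* For the first cord we have $a=b$ in $Q(F)$. The cord is therefore homotopic to a short trivial cord, and its handle is trivial. The quandle is unchanged, so the argument can be repeated. $\Box$

## 3 A Complete Invariant of Stable Equivalence

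Let $F$ be a knotted surface with exterior $E$ and base point on $\partial E$. Let $G=\pi_1(E)$, and let $\mu\in G$ be the positive meridian. In this section we assume that the image of $\pi_1(\partial E)$ in $G$ is $\langle\mu\rangle$. This holds for 2-knots and their stabilizations, and it is preserved by connected sums.

Under this assumption $Q(F)$ is the coset quandle $\langle\mu\rangle\backslash G$. Moreover, a tubular neighborhood has a trivialization $F\times D^2$, unique up to homotopy, for which $\pi_1(F\times\{1\})\to G$ is trivial.

**3.1 Definition.** Choose a classifying complex $BG$ containing a circle $S^1$ that represents $\mu$, and put
$$B=BG\cup_{S^1}D^2 .$$
This space is simply connected, since $\mu$ normally generates $G$.

The projection $\partial E=F\times S^1\to S^1$ extends to a map $E\to BG$ that induces the identity of $G$. The extension is unique up to homotopy relative to $\partial E$. Together with the projection $F\times D^2\to D^2$, it gives a map $f_F:S^4\to B$. Define
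$$\kappa(F)=[f_F]\in\pi_4(B).$$
We call $(G,\mu,\kappa(F))$ the *triple* of $F$.

A homomorphism $\varphi:G\to G'$ with $\varphi(\mu)=\mu'$ induces a map $B\to B'$, well defined up to homotopy. It is an *isomorphism of triples* if it is bijective and $\varphi_*\kappa(F)=\kappa(F')$. An equivalence of surfaces can be adjusted to respect the trivializations and the base points, so it induces an isomorphism of triples.

**3.2 Lemma.** *Let $F=F_1\#F_2$, so that $G=G_1*_{\langle\mu\rangle}G_2$. Let $r:G\to G_1$ be the identity on $G_1$ and the abelianization $G_2\to\langle\mu\rangle$ on $G_2$. Then $r_*\kappa(F)=\kappa(F_1)$.*

*Proof.* Split $S^4=D_1\cup D_2$ along the connected sum sphere. Since $r(G_2)=\langle\mu\rangle$, the class $r_*\kappa(F)$ has a representative that sends $E\cap D_2$ into $S^1$, and hence sends $D_2$ into $D^2$. Because $D^2$ is contractible, the restriction to $D_2$ is homotopic, relative to $\partial D_2$, to the corresponding map for an unknotted disk. The resulting map is $f_{F_1}$. $\Box$

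**3.3 Theorem.** *Two surfaces as above are stably equivalent if and only if their triples are isomorphic.*

*Proof.* If $F_2$ is unknotted, then $r$ in Lemma 3.2 is an isomorphism. Thus $F$ and $F(g)$ have isomorphic triples, which proves necessity.

Conversely, identify the triples of $F$ and $F'$. Choose a homotopy $S^4\times I\to B$ from $f_F$ to $f_{F'}$ that is transverse to the center of $D^2$. The preimage of the center is an oriented cobordism $Y\subset S^4\times I$ from $F$ to $F'$. We may assume that the homotopy is the projection to $D^2$ on a tubular neighborhood $Y\times D^2$, and that it sends the exterior of $Y$ into $BG$.

A path from the tube to the base point is then sent to a path in $BG$ that starts on $S^1$. This defines a coloring of $Y$ by $X=\langle\mu\rangle\backslash G$. Its restrictions to $Q(F)$ and to $Q(F')$ are isomorphisms.

Since $Y$ has codimension two, the critical points of its height function can be arranged in order of index [BP, Global Rearrangement Theorem]. Let $\Sigma$ be the colored level surface between the points of index 1 and those of index 2. It has two descriptions:
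$$\Sigma=(F\sqcup U)+h=(F'\sqcup U')+h'.$$
Here $U$ and $U'$ are split trivial links of 2-spheres, and $h$ and $h'$ are collections of 1-handles. The cords of these handles are monochromatic, because the colorings extend over them.

Every element of $X$ is the color of an element of $Q(F)$. Hence each component of $U$ can be joined to $F$ by a monochromatic cord whose interior misses the disjoint 3-balls bounded by $U$. Let $k$ be the collection of handles along these cords. Shrinking the balls shows that
$$F_1=(F\sqcup U)+k\cong F.$$
The coloring of $F_1$ is an isomorphism, since each handle of $k$ identifies one new generator with an element of $Q(F)$. Choose $k'$ for $F'\sqcup U'$ in the same way.

By general position, the cords of $k$ and $k'$ can be regarded as disjoint monochromatic cords of $\Sigma$. Put $\Sigma^+=\Sigma+k+k'$. Slide the feet of $k'$ off the tubes of $h$, and move its cords off these thin handles. This exhibits $\Sigma^+$ as $F_1$ with handles $h$ and $k'$ added along monochromatic cords. By Lemma 2.3, $\Sigma^+\cong F(g)$ for some $g$. By symmetry, $\Sigma^+\cong F'(g')$ for some $g'$. $\Box$

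**3.4 Definition.** For a 2-knot $F$, let $W=E\cup(D^3\times S^1)$ be the result of surgery on $F$. The spin structure of $S^4$, restricted to $E$, extends to a spin structure $s$ on $W$. The classifying map of $W$ gives classes
$$\omega(F)=[W,s]\in\Omega_4^{\rm spin}(BG),\qquad [W]\in H_4(G).$$

**3.5 Lemma.** *An isomorphism of triples of 2-knots preserves $\omega$ and $[W]$. Under $H_4(B)\cong H_4(G)$, the Hurewicz image of $\kappa(F)$ is $[W]$.*

*Proof.* The trace $(S^4\times I)\cup(D^3\times D^2)$ of the surgery is spin, and $f_F$ extends over it by projection to $D^2$. So $\omega(F)$ maps to $[S^4,f_F]$ in $\Omega^{\rm spin}_4(B)$. This proves the second statement.

Since $\Omega_3^{\rm spin}=0$, the map $\Omega_4^{\rm spin}(S^1)\to\Omega^{\rm spin}_4(D^2)$ is an isomorphism. By the Mayer–Vietoris sequence, $\Omega_4^{\rm spin}(BG)\to\Omega_4^{\rm spin}(B)$ is injective. Thus $\kappa(F)$ determines $\omega(F)$, and hence $[W]$. $\Box$

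## 4 Twist Spins and Branched Covers

Remove from $(S^3,K)$ a small standard ball pair, leaving a pair $(D,K^\circ)$. The twist spin [Z] is
$$(S^4,\tau^nK)=\big((D,K^\circ)\times S^1\big)\cup\big((\partial D,\partial K^\circ)\times D^2\big).$$
Over $\theta\in S^1$, the gluing rotates $\partial D$ through $n\theta$ about the axis through $\partial K^\circ$. Twist spinning commutes with connected sum.

From now on $n\ge2$. Let $M$ be the $n$-fold cyclic cover of $S^3$ branched along $K$, let $\widetilde K\subset M$ be the oriented lift of $K$, and let $\Pi=\pi_1(M)$. We need Zeeman's fibration theorem together with its framing. The signs implicit in the following statement are independent of $K$, and nothing else about them is used.

**4.1 Proposition** (cf. [Z, G1]). *For $F=\tau^nK$, the manifold $W$ is the mapping torus of a deck transformation $t$ of $M$ that rotates through $2\pi/n$ about $\widetilde K$. The meridian is the section $C$ through a point of $\widetilde K$. The sphere $S^4$ is recovered by surgery on $C$. The framing is given by the path of rotations about $\widetilde K$, of total angle $2\pi/n$, that joins the identity to $dt$.*

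*Proof.* Let $E_K$ be the exterior of $K$. Let $\alpha,\lambda$ be the meridional and longitudinal angles on $\partial E_K$, and extend $\alpha$ over $E_K$. The definition of the twist spin gives
$$W=(E_K\times S^1_\theta)\cup(T^2\times D^2),$$
with coordinates $(\alpha+n\theta,\ \lambda,\ re^{i\theta})$ on the second piece.

The function $\alpha+n\theta$ fibers $W$ over the circle with fiber $M$. The return map of the flow in the $\theta$ direction is $t$, and this flow turns $D^2$ through $2\pi/n$ before returning. The circle $C$ is $\{\lambda=0,\ r=0\}$, and the meridians of $F$ are its parallels on which $\lambda$ and $re^{i\theta}$ are constant. These coordinates therefore give the surgery framing. $\Box$

Thus $G=\Pi\rtimes\langle\mu\rangle$, where $\mu$ acts by $t_*$, and $\Pi$ is the commutator subgroup. The boundary map $H_4(G)\to H_3(\Pi)$ of the Wang sequence is natural and sends $[W]$ to $[M]$. So an isomorphism of triples of twist spins satisfies
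$$\varphi_*[M]=[M']\in H_3(\Pi'). \tag{2}$$

**4.2 Remark.** We use the following known facts for a non-trivial knot $K$.

(a) The group $\Pi$ is non-trivial [MB], and the automorphism $t_*$ has order exactly $n$ [TT, Proposition 3.2].

(b) If $K$ is prime, then $M$ is irreducible [P]. Hence $\Pi$ is freely indecomposable and is not infinite cyclic, and $M$ is aspherical if $\Pi$ is infinite.

(c) The group $\Pi$ is finite only in the following cases, and all the knots listed are invertible (see [TT, §4]).

1. $n=2$ and $K$ is a 2-bridge knot $S(p,q)$. Here $p$ is odd and $M$ is the lens space $L(p,q)$.
2. $n=2$ and $K$ is a Montesinos knot with three tangles, of denominators $(2,3,3)$ or $(2,3,5)$.
3. $K$ is a trefoil and $n=3,4,5$, or $K$ is a $(2,\pm5)$-torus knot and $n=3$.

In cases 2 and 3, the Sylow 2-subgroup of $\Pi$ is the quaternion group $Q_8$.

**4.3 Lemma.** *Let $K=K_1\#\cdots\#K_m$ and $K'=K'_1\#\cdots\#K'_{m'}$ be prime decompositions of non-trivial knots. Let $\varphi$ be an isomorphism between the triples of $\tau^nK$ and $\tau^{n'}K'$, where $n,n'\ge2$. Then $n=n'$ and $m=m'$. After reordering, $\varphi$ induces isomorphisms $\varphi_i$ between the triples of $\tau^nK_i$ and $\tau^nK_i'$.*

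*Proof.* Conjugation by $\mu$ has order $n$ on the commutator subgroup, so $n=n'$.

We have $\Pi=\Pi_1*\cdots*\Pi_m$, and each factor is normalized by $\mu$. By Remark 4.2 and the uniqueness of free product decompositions, $m=m'$ and, after reordering, $\varphi(\Pi_i)$ is conjugate to $\Pi_i'$.

Let $r_i:G\to G_i$ be the retraction of Lemma 3.2. Its kernel is the normal closure of the $\Pi_j$ with $j\ne i$. Thus $\varphi(\ker r_i)=\ker r_i'$, and there is a meridian-preserving isomorphism $\varphi_i$ with $\varphi_ir_i=r_i'\varphi$. By Lemma 3.2, it preserves $\kappa$. $\Box$

## 5 Computations for Prime Knots

In this section $K$ and $K'$ are prime, $F=\tau^nK$, and $F'=\tau^nK'$. The group $\Gamma=G/\langle\mu^n\rangle=\Pi\rtimes\mathbf Z_n$ is the fundamental group of the orbifold $M/\langle t\rangle$. It acts on the universal cover $\widetilde M$. We quote the following form of 3-dimensional rigidity.

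**5.1 Theorem.** *If $\Pi$ is infinite, then every isomorphism $\Gamma\to\Gamma'$ is realized by an equivariant diffeomorphism $\widetilde M\to\widetilde M'$.*

Indeed, by the orbifold theorem [BoP], the irreducible orbifold $M/\langle t\rangle$ is hyperbolic, Euclidean, Seifert fibered, or sufficiently large. The group determines the first of these cases that applies. The statement is then, respectively, Mostow rigidity, Bieberbach's theorem, the rigidity of Seifert fiberings [LR], and Takeuchi's extension of Waldhausen's theorem [Tk]. In the last case there are no turnovers, because a 2-sphere meets a knot transversely in an even number of points.

**5.2 Proposition.** *If $\Pi$ is infinite and the triples of $F$ and $F'$ are isomorphic, then $K\cong K'$.*

*Proof.* The isomorphism $\varphi$ descends to $\Gamma\to\Gamma'$. Let $\tilde h$ be the diffeomorphism given by Theorem 5.1. Since $\varphi(\Pi)=\Pi'$ and $\varphi(\mu)=\mu'$, it covers a diffeomorphism $h:M\to M'$ with $ht=t'h$. In particular $h(\widetilde K)=\widetilde K'$. By (2) and asphericity, $h$ preserves the orientation of $M$. It remains to show that $h$ preserves the orientation of $\widetilde K$, for then it descends to an equivalence $K\cong K'$.

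If $n\geq 3$, a rotation through $2\pi/n$ in an oriented 3-space determines the orientation of its axis. This settles the case $n\ge3$.

Let $n=2$, and suppose that $h$ reverses $\widetilde K$. We have $W=(\widetilde M\times\mathbf R)/G$, where $G$ acts through $\Gamma$ on the first factor and through its abelianization on the second. The map $\tilde h\times{\rm id}$ is $\varphi$-equivariant. It gives an orientation-preserving diffeomorphism $H:W\to W'$ that induces $\varphi$. Take $C'=H(C)$.

By Proposition 4.1, $H$ carries the surgery framing of $C$ to the framing of $C'$ given by a half-turn in the direction opposite to that used for $F'$. The two half-turns differ by the generator of $\pi_1(SO(3))$. Each surgery framing is the bounding framing for the corresponding spin structure. Hence $H_*s$ and $s'$ differ on $C'$.

The manifold $W'$ is aspherical, so we may take $BG'=W'$. Taking the transverse preimage of the framed circle $C'$ defines a homomorphism
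$$\Omega_4^{\rm spin}(W')\longrightarrow\Omega_1^{\rm spin}=\mathbf Z_2 .$$
It has different values on $\varphi_*\omega(F)=[W',H_*s]$ and on $\omega(F')=[W',s']$. This contradicts Lemma 3.5. $\Box$

**5.3 Proposition.** *If $\Pi$ is finite and not cyclic, and the triples of $F$ and $F'$ are isomorphic, then $K\cong K'$.*

*Proof.* We are in case 2 or 3 of Remark 4.2(c). We first check that $n$ and $\Pi$ determine $K$ up to mirror image.

In case 3, the only two knots that must be compared occur for $n=3$, and their groups have orders $8$ and $120$. In case 2, the group determines $M$ up to diffeomorphism, since $M$ is prime and is not a lens space [AFW, §2.1]. The manifold $M$ is of tetrahedral or icosahedral type, so its Seifert fibration is unique. Its Seifert invariants determine the Montesinos knot with three tangles [BZ, Chapter 12]. Since all these knots are invertible, $K'$ is $K$ or $K!$.

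Suppose that $K'=K!$. Then $M'=-M$, and (2) gives an automorphism of $\Pi$ that sends $[M]$ to $-[M]$. After composing with an inner automorphism, we may assume that it preserves a Sylow subgroup $Q_8$. The transfer of $[M]$ is the class of $S^3/Q_8$, which generates $H_3(Q_8)=\mathbf Z_8$. So some automorphism of $Q_8$ acts as $-1$ on this group.

However, every automorphism of $Q_8$ is conjugation by a unit quaternion. It is thus induced by an orientation-preserving diffeomorphism of $S^3/Q_8$, and acts trivially on $H_3(Q_8)$. This is a contradiction. $\Box$

**5.4 Proposition.** *The triples of $\tau^2S(p,q)$ and $\tau^2S(p',q')$ are isomorphic if and only if $p=p'$ and $qq'$ is a square modulo $p$.*

*Proof.* By the oriented homotopy classification of lens spaces [C, §29], this condition holds exactly when some isomorphism $\Pi\to\Pi'$ sends $[M]$ to $[M']$. Necessity follows from (2).

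Conversely, choose such an isomorphism. The meridians act on $\Pi$ and $\Pi'$ by $-1$, so it extends to $\varphi:G\to G'$ with $\varphi(\mu)=\mu'$. The meridian acts by $-1$ on $H_1(\mathbf Z_p)$ and by $+1$ on $H_3(\mathbf Z_p)$. Since $p$ is odd, the Wang sequence gives
$$H_2(G)=0,\qquad H_3(G)\cong\mathbf Z_p,\qquad H_4(G)\xrightarrow{\ \cong\ }H_3(\Pi).$$
In particular $\varphi_*[W]=[W']$.

The disk in $B$ is attached along a generator of $H_1(G)\cong\mathbf Z$, so $H_i(B)\cong H_i(G)$ for $i\ge2$. Thus $B$ is 2-connected and $\pi_3(B)\cong\mathbf Z_p$. Whitehead's exact sequence [W] contains
$$\pi_3(B)\otimes\mathbf Z_2\longrightarrow\pi_4(B)\longrightarrow H_4(B),$$
and its first term is zero. The same holds for $B'$. By Lemma 3.5, $\varphi_*\kappa(F)=\kappa(F')$. $\Box$

## 6 Signatures and 2-Bridge Summands

When no handles are added, more information about the lens space summands of $M$ survives. We extract it with signature invariants, in the spirit of [R, G2].

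Let $\rho(M,\chi)$ be the Atiyah–Patodi–Singer invariant of a character $\chi:\pi_1(M)\to U(1)$ [APS]. It vanishes for the trivial character, is additive under connected sum, and is invariant under oriented $h$-cobordism. Suppose that $L=S^3/\mathbf Z_p$, where $1\in\mathbf Z_p$ acts on $\mathbf C^2$ with weights $(a,b)$. Up to a universal sign, [APS, Proposition 2.12] gives
$$\rho(L,\chi)=\frac1p\sum_{k=1}^{p-1}\cot\frac{\pi ak}{p}\,\cot\frac{\pi bk}{p}\,\big(\chi(k)-1\big). \tag{3}$$

The next lemma is due to Atiyah, Bott and Milnor [AB, §7]. We recall the argument.

**6.1 Lemma.** *Let $L,L'$ be lens spaces whose fundamental groups are identified with $\mathbf Z_p$, where $p$ is odd. If $\rho(L,\chi)=\rho(L',\chi)$ for all $\chi$, then there is an orientation-preserving diffeomorphism $L\to L'$.*

*Proof.* By Fourier inversion in (3), the products of cotangents for $(a,b)$ and $(a',b')$ agree for each $k\neq0$. For a unit $j$ modulo $p$, let $m_j$ be its multiplicity in $(\pm a,\pm b)$ minus its multiplicity in $(\pm a',\pm b')$. Put $e_j=m_{j/2}-2m_j$.

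For $\zeta=e^{2\pi ik/p}$ we have $|\cot(\pi ak/p)|=|\zeta^{2a}-1|/|\zeta^a-1|^2$. Hence
$$\prod_j(\zeta^j-1)^{e_j}=1$$
for every $p$th root of unity $\zeta\ne1$. Also $e_j=e_{-j}$ and $\sum e_j=0$. Under these three conditions, Franz's lemma [C, §30] states that all $e_j$ vanish.

Choosing $j$ with $|m_j|$ maximal shows that all $m_j$ vanish. So $(a',b')$ agrees with $(a,b)$ up to order and signs. The cotangents are non-zero, so the number of sign changes is even. The lemma follows. $\Box$

**6.2 Proposition.** *Suppose that $\tau^2K\cong\tau^2K'$. Match the prime summands as in Lemma 4.3, using the induced isomorphism $\varphi$. If $K_i$ is a 2-bridge knot, then $K_i\cong K'_i$.*

*Proof.* By Remark 4.2(c), $K_i'$ is also a 2-bridge knot.

We may assume that the equivalence has the form $\psi\times{\rm id}$ on tubular neighborhoods $S^2\times D^2$. Since $\psi$ extends over $D^3$, we obtain a diffeomorphism $W\to W'$ that induces $\varphi$. It lifts to a diffeomorphism $\Phi:M\times\mathbf R\to M'\times\mathbf R$ of infinite cyclic covers, which preserves the orientation and each end.

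For large $T$, let $N$ be the compact region between $\Phi(M\times0)$ and $M'\times T$. The half-cylinder $\Phi(M\times[0,\infty))$ deformation retracts onto $N$, and also onto $\Phi(M\times 0)$. The analogous statement holds for $M'\times(-\infty,T]$. Hence $N$ is an oriented $h$-cobordism, and it identifies the fundamental groups by $\varphi$, up to conjugation.

For a character $\chi$ of $\Pi_i'$, it follows that
$$\rho(M_i,\chi\varphi_i)=\rho(M,\chi\varphi_ir_i)=\rho(M',\chi r_i')=\rho(M_i',\chi).$$
By Lemma 6.1, the oriented lens spaces $M_i$ and $M_i'$ are diffeomorphic. Schubert's classification [BZ, Chapter 12] and the invertibility of 2-bridge knots give $K_i\cong K_i'$. $\Box$

## 7 Classification and Non-invertibility

**7.1 Theorem.** *Let $K,K'$ be non-trivial oriented knots, and let $n,n'\ge2$. Then $\tau^nK$ and $\tau^{n'}K'$ are stably equivalent if and only if $n=n'$ and the prime summands of $K$ and $K'$ can be matched bijectively so that each pair satisfies one of the following:*

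1. *$K_i\cong K_i'$;*
2. *$n=2$, $K_i=S(p,q)$, $K_i'=S(p,q')$, and $qq'$ is a square modulo $p$.*

*Proof.* Necessity follows from Theorem 3.3, Lemma 4.3, and Propositions 5.2–5.4. By Remark 4.2(c), these propositions cover all prime knots.

Conversely, matched summands have stably equivalent twist spins, by Proposition 5.4 and Theorem 3.3. Take connected sums. $\Box$

**7.2 Theorem.** *Let $K,K'$ be non-trivial oriented knots, and let $n,n'\ge2$. Then $\tau^nK\cong\tau^{n'}K'$ if and only if $n=n'$ and $K\cong K'$.*

*Proof.* Given an equivalence, Lemma 4.3 shows that $n=n'$ and matches the prime summands. Matched summands are equivalent by Propositions 5.2, 5.3 and 6.2. The converse is clear. $\Box$

Together with (1), this gives the converses of Litherland's criteria for amphicheirality.

**7.3 Corollary.** *For $n\ge2$, we have $\tau^nK\cong(\tau^nK)!$ if and only if $K\cong-K$, and $\tau^nK\cong-(\tau^nK)!$ if and only if $K\cong-K!$.* $\Box$

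**7.4 Theorem.** *Let $K$ be any oriented knot, let $n\ge2$, and put $F=\tau^nK$.*

(a) *$F$ is invertible if and only if $K$ is $(+)$-amphicheiral.*

(b) *Suppose that $n\ge3$, or that $K$ has no 2-bridge prime summand. Then, for every $g\ge0$, the surface $F(g)$ is invertible if and only if $K$ is $(+)$-amphicheiral.*

(c) *Let $n=2$, and write $K=K_0\#S(p_1,q_1)\#\cdots\#S(p_l,q_l)$, where $K_0$ has no 2-bridge prime summand. Suppose that $K_0$ is $(+)$-amphicheiral and that some permutation $\sigma$ satisfies*
$$p_{\sigma(i)}=p_i,\qquad -q_iq_{\sigma(i)}\ \text{is a square modulo }p_i\qquad(1\le i\le l).$$
*Then $F(g)$ is invertible for all sufficiently large $g$. Otherwise $F(g)$ is non-invertible for every $g$.*

*Proof.* The trivial knot has a trivial twist spin, so assume that $K$ is non-trivial. Unknotted surfaces are invertible, so (1) gives $-(F(g))\cong(\tau^n(K!))(g)$. Apply Theorems 7.2 and 7.1 with $K'=K!$, using the uniqueness of prime decompositions and $S(p,q)!=S(p,-q)$. $\Box$

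**7.5 Example.** The sphere $\tau^2S(p,q)$ is invertible exactly when $q^2\equiv-1\pmod p$, as Gordon showed. By Theorem 7.4(c), it has an invertible stabilization exactly when $-1$ is a square modulo $p$, that is, when every prime divisor of $p$ is congruent to $1$ modulo $4$. The case $p=3$ recovers the theorem of [CJKLS] in every genus.

The 2-twist spin of the $(2,5)$-torus knot $S(5,1)$ is non-invertible, but its stabilizations of large genus are invertible. A trivial handle changes neither the colorings nor the triple points of a diagram. Therefore no state-sum invariant $\Phi_\theta$ of [CJKLS], for any finite quandle and any 3-cocycle, distinguishes this sphere from its reverse.

**7.6 Remark.** If $K$ is a non-invertible prime knot, then $\tau^2K$ and $\tau^2(-K)$ have diffeomorphic exteriors by Proposition 4.1, and they differ by a Gluck twist. By Theorem 7.1 they are not stably equivalent. Thus a Gluck twist can survive every stabilization. (A step in [Ta, §4.1], concerning other twist spins, assumes that it does not.)

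**7.7 Remark.** By (1), Theorem 7.4 extends to $n\le-2$. The range $|n|\ge2$ is sharp: the $(\pm1)$-twist spins are trivial [Z], and the spun trefoil is invertible by (1).

One question is left open. Suppose that $n=2$ and that $K$ satisfies the condition of Theorem 7.4(c) without being $(+)$-amphicheiral. Then there is an integer $g_0\ge1$ such that $F(g)$ is invertible exactly when $g\ge g_0$. The proof does not compute $g_0$, and we do not know whether it is always $1$.
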